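\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}

\begin{document}
\begin{center}
{\bf LOCAL PARTICLE NUMBERS IN CRITICAL CATALYTIC\\
BRANCHING RANDOM WALK WITHOUT VARIANCE ASSUMPTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a critical branching random walk on $\mathbb{Z}^d$ with one
catalyst. Neither the jumps nor the offspring number need have finite
variance. We assume that the return probability of the symmetric walk
varies regularly with index $-\rho$, and that the offspring law is
attracted to a stable law of index $1+\beta\in(1,2]$. For all $\rho$ and
$\beta$, and arbitrary slowly varying factors, we find the exact
asymptotics of the probability that a given site is occupied, and we prove
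Yaglom type theorems for the number of particles there. Phase transitions
occur when $|1-\rho|$ equals $\beta/(1+\beta)$, $\beta$ and $1/\beta$. For
$d=4$ and finite variances, we show that the atom $1/3$ in the known limit
law spreads into an explicit continuous law on the logarithmic scale.

\vskip0.3cm {\it Keywords and phrases}: catalytic branching random walk,
infinite variance, Yaglom type theorems, regular variation, maximum
principle.

\vskip0.3cm {\it AMS classification}: 60J80, 60F05
\end{abstract}

\section{Introduction}

In a \emph{catalytic branching random walk} (CBRW), particles move
independently on $\mathbb{Z}^d$ and reproduce only at the origin. The model
was introduced in \cite{TVY}. In the critical case, the number of particles
at the origin was studied in \cite{TV,HVT}, among other papers. Bulinskaya
\cite{B} treated arbitrary starting and target points. She found the mean
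local number, the probability that it is positive, and its conditional limit
law in every dimension. These results assume that both the jumps and the
offspring number have finite variance.

Less is known without these assumptions. Infinite offspring variance is
allowed in \cite{Bsub}, for \emph{subcritical} CBRW. Heavy-tailed jumps are
allowed in \cite{RY}, where the survival probability of the \emph{whole}
population is found. Closest to our problem is the work of Vatutin and
Topchii \cite{VT}, continued in \cite{VIT}, on two-type Bellman--Harris
processes with finite offspring variance and one long-living type. They show
that short-living particles, which correspond to particles at the catalyst,
are present with probability of smaller order than the survival probability.
They also prove a Yaglom type theorem for these particles. Our results for
finite offspring variance, $\rho\le2$ and the target point ${\bf 0}$ partly
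parallel theirs. The recent local limit theorems of \cite{BCL} concern
spatially homogeneous branching.

Here we remove both variance assumptions from the theorems of \cite{B}. The
answer depends on the stable index $1+\beta$ of the offspring law and on the
tail exponent $\gamma$ of the return time of the walk. The probability that
a given site is occupied at time $t$ is $t^{-e+o(1)}$, with $e$ as follows.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
range & $e$ & conditional law of the local number\\ \hline
$0\le\gamma<\beta/(1+\beta)$ & $1-\gamma$ & discrete\\
$\beta/(1+\beta)<\gamma<\beta$ & $\gamma/\beta$ & given by a fractional equation\\
$\beta<\gamma<1/\beta$ & $(1+\gamma)/(1+\beta)$ & discrete\\
$\gamma>1/\beta$ & $1/\beta$ & Slack's law \cite{S}\\ \hline
\end{tabular}
\end{center}
We obtain exact asymptotics in these four phases and on their boundaries.
The setting of \cite{B} has $\beta=1$ and
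$\gamma\in\{0,\frac12,1,\frac32,\dots\}$, so it meets neither of the two
middle phases.

Section 2 describes the model and states three theorems. Section 3 proves
Theorem \ref{T1}. Section 4 analyses an auxiliary nonlocal equation, and
Section 5 deduces Theorems \ref{T2} and \ref{T3}.

\section{Main results}

The process starts with one particle at $x\in\mathbb{Z}^d$. Outside the
origin a particle jumps by $z\ne{\bf 0}$ at rate $a(z)=a(-z)$. We assume
that this walk is irreducible and that $a:=\sum_{z\neq{\bf 0}}a(z)<\infty$.
At the origin a particle waits an exponential time of mean 1. Then, with
probability $\alpha\in(0,1)$, it is replaced by $\xi$ independent particles
at the origin. Otherwise it jumps, choosing $z$ with probability $a(z)/a$.
Let $\mu(t;y)$ be the number of particles at $y$ at time $t$.

Let $p(t;x,y)$ be the transition probability of the walk with rates
$a(\cdot)$ and no catalyst. Put
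$$p(t)=p(t;{\bf 0},{\bf 0}),\quad G(t)=\int_0^tp(s)\,ds,\quad
\kappa=\frac{1-\alpha}{a},\quad f(s)=\E s^\xi.$$
As in \cite{TV,B}, the process is \emph{critical} if
$\alpha f'(1)+\kappa(a-1/G(\infty))=1$. We assume this throughout. Set
$$h(z)=\alpha\big(f(1-z)-1+f'(1)z\big),\qquad\eta(z)=h(z)/z,\qquad0<z\le1.$$
Write $\RV(\varrho)$ for the functions regularly varying at infinity with
index $\varrho$. Our only further hypotheses are
\begin{equation}\label{hyp}
p\in\RV(-\rho),\qquad h\mbox{ varies regularly at $0$ with index }1+\beta,
\quad0<\beta\le1.
\end{equation}
Put $\gamma=|1-\rho|$ and $\bg=\min(\gamma,1)$. Jumps of finite variance
give $\rho=d/2$. The walks with $a(z)$ of order $|z|^{-d-\delta}$,
$0<\delta<2$, considered in \cite{RY} give $\rho=d/\delta$. Hence every
$\gamma\ge0$ occurs. If $0<f''(1)<\infty$, then $\beta=1$. The function
$\eta$ is strictly increasing, and we extend it and $h$ to $z>1$ by
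$\eta(z)=\eta(1)z^\beta$.

For $x\ne{\bf 0}$, let $\varphi_x$ be the possibly defective density of the
time at which the walk from $x$ first hits ${\bf 0}$. Put
$\pi_x=\int_0^\infty\varphi_x$, $\omega_x=\kappa\pi_x$ and
$\pi_{\bf 0}=\omega_{\bf 0}=1$. Define
$$k(t)=\kappa\sum_{z\ne{\bf 0}}a(z)\varphi_z(t),\quad K(t)=\int_t^\infty k,
\quad\Phi(\lambda)=\lambda+\int_0^\infty(1-e^{-\lambda t})k(t)\,dt,$$
and $\chi(t)=\Phi(1/t)$. With a hat denoting the Laplace transform, we shall
see that
\begin{equation}\label{Phi}
\Phi(\lambda)=(1-\kappa)\lambda+\kappa\big(1/\hat p(\lambda)-1/G(\infty)\big).
\end{equation}
Let $m(t)=\E_{\bf 0}\mu(t;{\bf 0})$. Unless stated otherwise, limits are
taken as $t\to\infty$, with $x,y\in\mathbb{Z}^d$ fixed.

\begin{Th}\label{T1}
We have $k\sim\kappa\,C_\rho\,p/G^2\in\RV(-1-\gamma)$, where
$C_\rho=1/(\Gamma(\rho)\Gamma(2-\rho))$ for $\rho<1$ and $C_\rho=1$ for
$\rho\ge1$. Moreover, $\E_x\mu(t;y)\sim\pi_x\omega_ym(t)$, where
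$m\in\RV(\bg-1)$ and
$$m(t)\sim\frac1{\Gamma(\bg)\,t\chi(t)}\quad(\gamma>0),\qquad
m(t)\sim\frac{k(t)}{K(t)^2}\quad(\gamma=0).$$
\end{Th}

For $\theta\in(0,1]$ set $u_\theta(t)=1-\E_{\bf 0}(1-\theta)^{\mu(t;y)}$ and
$$R_\theta(\infty)=\theta\omega_y-\int_0^\infty h(u_\theta(s))\,ds,\qquad
U_\theta(t)=\theta c_y+\int_0^tu_\theta(s)\,ds,$$
where $c_y=\int_0^\infty(p(s)-p(s;{\bf 0},y))\,ds<\infty$. Define $w(t)$,
$n(t)$ and $b=b(t,z)>0$ by
$$\eta(w(t))=\chi(t),\qquad n(t)=\frac1{t\,h(w(t))},\qquad
h(b)=\frac{\chi(t)}{\beta}\,b+k(t)z.$$
Then $w\in\RV(-\bg/\beta)$ and $n\in\RV(\bg(1+\beta)/\beta-1)$. For
$0<\gamma<1$ put
$$\Lambda(\sigma)=-\frac{\Gamma(1-\sigma)}{\Gamma(1-\sigma-\gamma)},\qquad
1-\gamma\le\sigma<1.$$
This function vanishes at $1-\gamma$, is positive beyond it, and tends to
infinity as $\sigma\uparrow1$.

\begin{Th}\label{T2}
Let $q(t)=\P_x(\mu(t;y)>0)$.

{\rm(i)} Let $\gamma\le\beta/(1+\beta)$ and $I=\int_0^\infty h(m(t))\,dt$.
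If $I<\infty$, which is automatic for $\gamma<\beta/(1+\beta)$, then
$R_1(\infty)>0$ and $q\sim\pi_xR_1(\infty)m$. If $I=\infty$, then
$q\sim\pi_xmZ$, where $Z$ is any positive function with $Z'\sim-h(mZ)$.

{\rm(ii)} If $\beta/(1+\beta)<\gamma<\beta$, then
$q\sim\pi_x\Lambda(\gamma/\beta)^{1/\beta}w$.

{\rm(iii)} If $\gamma\ge\beta$, then $q(t)\sim\pi_xb(t,U_1(t))$. Here
$U_1(\infty)<\infty$ if and only if $\int^\infty b(t,1)\,dt<\infty$.
Otherwise $U_1\sim Z$ for any positive $Z$ with $Z'\sim b(t,Z)$. In
particular,
$$q\sim\pi_x\,h^{-1}\big(U_1(\infty)k\big)\quad(\beta<\gamma<1/\beta),\qquad
q\sim\pi_x\,\beta^{-1/\beta}w\quad(\gamma>1/\beta).$$
\end{Th}

Write $\mu=\mu(t;y)$, and let $\P^t$, $\E^t$ refer to
$\P_x(\,\cdot\mid\mu>0)$. For $\gamma>\beta/(1+\beta)$ and $\lambda>0$, let
$V_\lambda$ be the unique nonnegative continuous solution on $(0,\infty)$ of
\begin{equation}\label{V}
\Gamma(\bg)V(r)=\lambda r^{\bg-1}-\int_0^r(r-z)^{\bg-1}V(z)^{1+\beta}\,dz.
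\end{equation}
For $\gamma\ge\beta$ put $B(t)=k(t)U_1(t)/h(b(t,U_1(t)))\in(0,1)$.

\begin{Th}\label{T3}
Let $\theta\in(0,1]$ and $\lambda>0$.

{\rm(i)} Let $\gamma\le\beta/(1+\beta)$. If $I<\infty$, then
$\E^t(1-\theta)^\mu\to1-R_\theta(\infty)/R_1(\infty)$, which defines a
proper law on $\mathbb{N}$. If $I=\infty$, then, with $Z$ as in Theorem
\ref{T2}(i),
$$\E^te^{-\lambda Z(t)\mu/\omega_y}\to1-\lambda(1+\lambda^\beta)^{-1/\beta}.$$

{\rm(ii)} If $\beta/(1+\beta)<\gamma<\beta$, then
$$\E^te^{-\lambda\mu/(\omega_yn(t))}\to
1-V_\lambda(1)\,\Lambda(\gamma/\beta)^{-1/\beta},$$
which is the Laplace transform of a probability law on $(0,\infty)$.

{\rm(iii)} Let $\gamma\ge\beta$. Then $B(t)\to1$ if $\gamma<1/\beta$, and
$B(t)\to0$ if $\gamma>1/\beta$. Whenever $B(t)\to B$, the following hold.
\begin{itemize}
\item[\rm(a)] $\E^te^{-\lambda\mu/(\omega_yn(t))}\to
1-(1-B)^{1/\beta}\big(1+\beta^{-1}\lambda^{-\beta}\big)^{-1/\beta}$.
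\item[\rm(b)] If $U_1(\infty)<\infty$, then
$\E^t(1-\theta)^\mu\to1-F(U_\theta(\infty)/U_1(\infty))$, where $F(z)$ is
the largest root of $F^{1+\beta}=(1-B)F+Bz$. The limit defines a measure on
$\mathbb{N}$ of mass $1-(1-B)^{1/\beta}$.
\item[\rm(c)] If $U_1(\infty)=\infty$ and $B>0$, then $\gamma=\beta$. If
$T=T(t)$ satisfies $U_1(T)/U_1(t)\to z\in(0,1)$, then $\P^t(\mu>n(T))\to Q$.
For $B=1$ we have $Q=(1-z^{\beta/(1+\beta)})^{1/\beta}$. For $B<1$, which
forces $\beta=1$, $Q$ is the root in $(1-B,1)$ of
$$\Big(\frac Q{1-B}\Big)^{1-B}\Big(\frac{1-Q}B\Big)^{1+B}=z.$$
\end{itemize}
Parts {\rm(a)} and {\rm(b)} also hold along any sequence of times on which
$B(t)\to B$.
\end{Th}

In each case the listed limits account for the whole conditional mass. There
is one situation in which we give no limit law for the part of the mass below
the scale $n(t)$: when $\beta=\gamma=1$, $U_1(\infty)=\infty$ and $B(t)$
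oscillates. Theorem \ref{T2} and the uniform formula of Lemma \ref{LIII}
still apply there.

\begin{Cor}\label{C1}
Let the jumps have finite variance.

{\rm(a)} If $h(z)\sim cz^{1+\beta}$ as $z\to0$, with $\beta<1$, then $q(t)$
is equivalent to a positive constant times
$$\begin{array}{ll}
t^{-1/(2\beta)},\ \ t^{-1}\ln^2t,\ \ t^{-3/(2+2\beta)}&
\mbox{for $d=1,3$ and $\beta>\frac12$, $\beta=\frac12$, $\beta<\frac12$
respectively},\\[1mm]
t^{-1}&\mbox{for }d=2,\\[1mm]
t^{-\min(d/(2+2\beta),\,1/\beta)}&\mbox{for }d\ge4.
\end{array}$$
For $d=1,3$ and $\beta=\frac12$, we have $\P^t(\mu>t^{v/2})\to(1-v)^2$,
$0<v<1$.

{\rm(b)} If $d=4$ and $f''(1)<\infty$, then $\P^t(\mu\le t^v)\to H$ for
$0<v<1$, where $H$ is the root in $(0,\frac13)$ of $27H^2(1-H)=2v^3$.
\end{Cor}

Part (b) describes the mass $1/3$ that collapses to zero in the limit
theorems of \cite{HVT,B}. For finite variances, Theorems
\ref{T1}--\ref{T3} reduce to those of \cite{B}, with one difference. For
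$d\ge5$, formula \eqref{Phi} gives
$\Phi'(0)=1-\kappa+\kappa G(\infty)^{-2}\int_0^\infty tp(t)\,dt$ in place of
the constant $m_d$, which in the arXiv version of \cite{B} has an extra
factor 2 before the integral.

Our proofs use one scalar equation instead of an auxiliary Bellman--Harris
process. We evaluate it at times when the solution touches a test function.
Record times were used in this way for $d=4$ in \cite{HVT}, and the general
device is familiar from viscosity solutions. The first step of Lemma
\ref{LIII} is a bound of Keller--Osserman type. The profile in Theorem
\ref{T2}(ii) is an analogue of the very singular solution of \cite{BPT}.
Equations like \eqref{V} with $\beta=1$ occur in \cite{DF,VIT}.

\section{Proof of Theorem \ref{T1}}

We freely use the uniform convergence theorem, Potter's bounds, Karamata's
theorems, and the asymptotic monotonicity of regularly varying functions of
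nonzero index \cite[\S\S1.5--1.7]{BGT}. Karamata's Tauberian theorem and the
monotone density argument give the following.

(T) If $v\ge0$ is monotone, $j\ge0$, and
$L(t)=\int_0^\infty s^jv(s)e^{-s/t}ds\in\RV(\varrho)$ with $\varrho>0$, then
$\Gamma(\varrho)t^{j+1}v(t)\sim L(t)$.

A completely monotone $v$ satisfies $|v'(t)|\le2v(t/2)/t$, and so does $-v'$.
The symbol $*$ denotes convolution on $[0,t]$. Constants $C,c>0$ never
depend on $\theta$. Let $p^0(t;x,y)$ be the transition probability of the
walk killed at ${\bf 0}$, with $p^0(t;x,{\bf 0})=0$. Put
$g(t)=\kappa\sum_{z\ne{\bf 0}}a(z)p^0(t;z,y)$. For $y\ne{\bf 0}$, symmetry
gives $g=\kappa\varphi_y$.

\begin{Lm}\label{Lk}
The function $k$ is bounded, completely monotone, and has the asymptotics
stated in Theorem \ref{T1}. For $x,y\ne{\bf 0}$ we have $g\sim c_yk$, and
both $\varphi_x(t)$ and $p^0(t;x,y)$ are $O(k(t))$.
\end{Lm}
{\sc Proof.} The generator $\mathcal A^0$ of the killed walk is bounded,
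self-adjoint and nonpositive on $\ell^2(\mathbb{Z}^d\setminus\{{\bf 0}\})$,
and $k(t)=\kappa\langle a(\cdot),e^{t\mathcal A^0}a(\cdot)\rangle$. So $k$
is bounded and completely monotone. Decomposition at the first return gives
$1/\hat p=\lambda+a-\hat k/\kappa$, which implies \eqref{Phi}.

If $\rho\le1$, then $\hat p(1/t)\sim\Gamma(2-\rho)G(t)$ and
$-\hat p'(1/t)\sim\Gamma(2-\rho)t^2p(t)$. Hence
$$-\hat k'(1/t)\sim\frac{\kappa t^2p(t)}{\Gamma(2-\rho)G(t)^2}\in\RV(\rho),$$
and (T) applies. If $\rho>1$, differentiate $1/\hat p$ a number $j\ge\rho$ of
times. The term $-\hat p^{(j)}/\hat p^2$ has index $j+1-\rho$ in
$1/\lambda$. Every other term contains at least two derivatives
$\hat p^{(i)}=O(\lambda^{-(i+1-\rho)_+-\varepsilon})$, of total order $j$,
and is therefore of smaller order. So
$\hat k^{(j)}\sim\kappa\hat p^{(j)}/G(\infty)^2$, and (T) applies again.

Next let $\Delta(t)=p(t)-p(t;{\bf 0},y)$ and
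$\psi(z)=\sum_xa(x)(1-\cos(x,z))$. Then
$$p(t)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-t\psi(z)}dz,\qquad
\Delta(t)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}(1-\cos(y,z))e^{-t\psi(z)}dz.$$
Writing $y$ as a sum of possible jumps gives $1-\cos(y,z)\le C\psi(z)$.
Hence $\Delta=O(p/t)$ and $\Delta'=O(p/t^2)$. Taking unit vectors for $y$
gives $\psi(z)\ge c|z|^2$, so $p=O(t^{-1/2})$ and $G^2=O(t)$. Consequently
$\Delta=O(k)$ and $\Delta'=O(k/t)$. If $G(\infty)<\infty$, then moreover
$\Delta=o(k)$.

The identity $\hat\varphi_y=1-\hat\Delta/\hat p$ means that
$g=-\kappa\Delta'-\kappa a\Delta+k*\Delta$. Splitting the convolution at
$t/2$ and using the bounds just obtained, we get
$k*\Delta=c_yk+K(0)\Delta+o(k)$. Since $K(0)-\kappa a=-\kappa/G(\infty)$, it
follows that $g\sim c_yk$. In particular $\varphi_x=O(k)$ for every
$x\neq{\bf 0}$. Finally, $p^0(t;x,y)\varphi_y(1)\le\varphi_x(t+1)$ and
$\varphi_y(1)>0$. $\square$

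\medskip
Karamata's theorems now give $tk/K\to\gamma$, $\chi\in\RV(-\bg)$ and
\begin{equation}\label{chi}
\begin{array}{ll}
\chi\sim\Gamma(1-\gamma)K,&\gamma<1,\\[1mm]
\chi\sim t^{-1}\big(1+\int_0^tsk(s)\,ds\big),\quad
K+t^{-2}\int_0^ts^2k(s)\,ds=o(\chi),&\gamma\ge1.
\end{array}
\end{equation}

Write $u=u_\theta$ and $u^x_\theta(t)=1-\E_x(1-\theta)^{\mu(t;y)}$. No
branching occurs before the origin is hit, so
\begin{equation}\label{start}
u_\theta^x=\varphi_x*u+\theta p^0(\cdot\,;x,y),\qquad x\ne{\bf 0}.
\end{equation}
The backward equation at the origin is
$u'=-u+\alpha(1-f(1-u))+\kappa\sum_za(z)u^z_\theta$. Criticality means
$\alpha f'(1)+K(0)=1$. Therefore
\begin{equation}\label{main}
u'+K(0)u-k*u+h(u)=\theta g,\qquad u(0)=\theta\,\mathbb{I}(y={\bf 0}).
\end{equation}
The means $m_y(t)=\E_{\bf 0}\mu(t;y)$ satisfy the same equation with $h=0$
and $\theta=1$. Thus $\hat m=1/\Phi$, $m_y=m*g$ for $y\neq{\bf 0}$, and
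\begin{equation}\label{mild}
u=\theta m_y-m*h(u).
\end{equation}

\noindent{\sc Proof of Theorem \ref{T1}.} By Lemma \ref{Lk}, $\Phi$ is a
complete Bernstein function. The reciprocal of such a function is a
Stieltjes function \cite[Theorem 7.3]{SSV}, so $m$ is completely monotone.
Apply (T) to $\hat m=1/\Phi$ if $\gamma>0$, and to $-\hat m'=\Phi'/\Phi^2$ if
$\gamma=0$. This gives the asymptotics of $m$. With $M(t)=\int_0^tm$, we also
get
\begin{equation}\label{M}
M\asymp1/\chi,\qquad kM=o(m),\qquad\mbox{and}\quad m\asymp k/K^2\ \mbox{ if }\gamma<1.
\end{equation}

Splitting a convolution at $t/2$ proves the following rule, in which $v\geq0$
may depend on $t$.

(C) Suppose that $v(tr)/v(t)$ converges uniformly on $[\frac12,1]$ to a
continuous function, and that $k(t)\int_0^tv=o(v(t))$. Then
$(v_0*v)(t)\sim v(t)\int_0^\infty v_0$ for every bounded $v_0\ge0$ with
$v_0=O(k)$ and positive integral.

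By (C), $m_y\sim\omega_ym$ and, for $x\ne{\bf 0}$,
$\E_x\mu(t;y)=(\varphi_x*m_y)(t)+p^0(t;x,y)\sim\pi_x\omega_ym(t)$. $\square$

\section{Auxiliary nonlocal equation}

The function $u_\theta(t)$ is positive for $t>0$, and it is increasing and
concave in $\theta$. Hence
\begin{equation}\label{triv}
\theta u_1\le u_\theta\le u_1\le1,\qquad u_\theta\le\theta m_y\le C\theta m.
\end{equation}
For $0\le T<\tau$, equation \eqref{main} can be written as
\begin{equation}\label{key}
\begin{split}
h(u(\tau))={}&-u'(\tau)+\int_0^{\tau-T}\big(u(\tau-s)-u(\tau)\big)k(s)\,ds
-K(\tau-T)u(\tau)\\
&+\int_0^Tk(\tau-s)u(s)\,ds+\theta g(\tau).
\end{split}
\end{equation}
Suppose that $u$ lies below a smooth function on $[T,\tau]$ and equals it at
$\tau$. Then the first two terms on the right can only increase when $u$ is
replaced by that function. If $u$ lies above it, they can only decrease.

\begin{Lm}\label{Lscale}
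Let $\gamma>\beta/(1+\beta)$ and $\theta\omega_yn(t)\to\lambda\in(0,\infty)$.
Then $u_\theta(tr)/w(t)\to V_\lambda(r)$ locally uniformly in $r>0$. The
limit is positive, is nondecreasing in $\lambda$, and tends to $0$ as
$\lambda\to0$. If $\gamma\ge1$, then
$V_\lambda(1)=(\lambda^{-\beta}+\beta)^{-1/\beta}$.
\end{Lm}
{\sc Proof.} Put $v_t(r)=u_\theta(tr)/w(t)$,
$\tilde m_t(r)=t\chi(t)m(tr)$ and $h_t(r)=h(w(t)v_t(r))/h(w(t))$. By
\eqref{mild},
$$v_t(r)=(\lambda+o(1))\tilde m_t(r)-(\tilde m_t*h_t)(r)$$
locally uniformly, and $\tilde m_t(r)\to r^{\bg-1}/\Gamma(\bg)$. On any
interval $(0,r_0]$, Potter's bounds and \eqref{triv} give
$$v_t\le C\tilde m_t\le Cr^{\bg-1-\varepsilon},\qquad
h_t\le Cr^{-(1-\bg+\varepsilon)(1+\beta+\varepsilon)}.$$
Both majorants are integrable for small $\varepsilon$, because
$\nu:=1-(1-\bg)(1+\beta)>0$. Hence every sequence of $v_t$ has a locally
uniformly convergent subsequence, and the limit solves \eqref{V}.

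Any nonnegative solution of \eqref{V} is at most
$\lambda r^{\bg-1}/\Gamma(\bg)$. So for two solutions, the bounded function
$D(r)=r^{1-\bg}|V(r)-\tilde V(r)|$ satisfies
$D(r)\le Cr^\nu\sup_{(0,r]}D$. Thus $D$ vanishes near 0, and then everywhere
by Gronwall's lemma for weakly singular kernels.

Monotonicity in $\lambda$ is inherited from $u_\theta$. By \eqref{V},
$V_\lambda(r)=\lambda r^{\bg-1}/\Gamma(\bg)-O(\lambda^{1+\beta})$ as
$\lambda\to0$, which with monotonicity gives positivity. For $\bg=1$,
equation \eqref{V} reads $V'=-V^{1+\beta}$, $V(0)=\lambda$. $\square$

\begin{Lm}\label{Lpower}
{\rm(a)} If $\beta/(1+\beta)\le\gamma<\beta$, then
$\limsup u_1/w\le\Lambda(\gamma/\beta)^{1/\beta}$.

{\rm(b)} If $\beta/(1+\beta)<\gamma<1$,
$1-\gamma<\sigma<\min(1,\gamma/\beta)$ and $\theta n(t)\to\infty$, then
$\liminf u_\theta(t)/w(t)\ge\Lambda(\sigma)^{1/\beta}$.
\end{Lm}
{\sc Proof.} Integration by parts and the beta integral give
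$$\int_0^1\big((1-z)^{-\sigma}-1\big)\gamma z^{-1-\gamma}dz-1
=\Gamma(1-\gamma)\Lambda(\sigma).$$
So by \eqref{chi} and dominated convergence, as $\tau\to\infty$ and
$T/\tau\to0$,
\begin{equation}\label{beta}
\frac\sigma\tau+\int_0^{\tau-T}\Big(\big(1-\tfrac s\tau\big)^{-\sigma}-1\Big)k(s)\,ds
-K(\tau-T)=(\Lambda(\sigma)+o(1))\chi(\tau).
\end{equation}

(a) Fix $\sigma\in(\gamma/\beta,1)$ and $L>\Lambda(\sigma)^{1/\beta}$.
Suppose that $u_1(t)\ge Lw(t)$ along a sequence $t\to\infty$. Let $\tau$
maximize $s^\sigma u_1(s)$ on $[0,t]$. Since $s^\sigma w(s)$ has positive
index, $\tau\to\infty$ and $u_1(\tau)\ge(L-o(1))w(\tau)$. Formulas
\eqref{key} and \eqref{beta} with $T=0$ give
$$\eta(u_1(\tau))\le(\Lambda(\sigma)+o(1))\chi(\tau)+g(\tau)/u_1(\tau).$$
The last term is $O(\chi(\tau)/(\tau w(\tau)))=o(\chi(\tau))$, since
$\gamma<\beta$. Hence $L^\beta\le\Lambda(\sigma)$, a contradiction. Now let
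$\sigma\downarrow\gamma/\beta$.

(b) By decreasing $\theta$, we may assume that $\theta\to0$. Choose
$T\to\infty$ with $\theta\omega_yn(T)=1$; then $T/t\to0$. Suppose that
$u_\theta(t)\le Lw(t)$ along a sequence, where $L^\beta<\Lambda(\sigma)$.
Let $\tau$ minimize $s^\sigma u_\theta(s)$ on $[T,t]$. Now $s^\sigma w(s)$
has negative index. Therefore $u_\theta(\tau)\le(L+o(1))w(\tau)$ and
$\tau^\sigma u_\theta(\tau)=o(T^\sigma w(T))$. By Lemma \ref{Lscale}, the
latter forces $\tau/T\to\infty$. Dropping the second line of \eqref{key} and
using \eqref{beta}, we get
$\eta(u_\theta(\tau))\ge(\Lambda(\sigma)+o(1))\chi(\tau)$, a contradiction.
$\square$

\medskip
Put $R_\theta=u_\theta+K*u_\theta$. By \eqref{main},
$R_\theta'=\theta g-h(u_\theta)$. Hence $0<R_\theta(t)\le\theta\omega_y$ for
$t>0$, and $R_\theta(t)$ tends to the constant $R_\theta(\infty)$ of Section
2. Also $\theta R_1\le R_\theta\le R_1$ by \eqref{triv}.

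\begin{Lm}\label{LI}
If $\gamma\le\beta/(1+\beta)$, then $u_\theta\sim mR_\theta$ and
$tR_\theta'/R_\theta\to0$, uniformly in $\theta\in(0,1]$.
\end{Lm}
{\sc Proof.} First, $\eta(u_1)=o(K)$. For $\gamma<\beta/(1+\beta)$ this
follows from $u_1\le Cm$. In the case of equality it is Lemma
\ref{Lpower}(a), because $\Lambda(\gamma/\beta)=\Lambda(1-\gamma)=0$.

Next, $\int_0^\infty u_1=\infty$. Otherwise $R_1=u_1+K*u_1\to0$, and so
$R_1(t)\le\int_t^\infty\eta(u_1)u_1=o(K(t))$. This contradicts
$R_1(t)\ge K(t)\int_0^tu_1$. The same inequality now gives
$\theta K=o(R_\theta)$. This and all estimates below are uniform in
$\theta$, and we write $R=R_\theta$.

By \eqref{mild}, $u-mR=\theta J[g]-J[h(u)]$. Here, for $v\ge0$,
$$0\le J[v](t):=\int_0^t(m(t-s)-m(t))v(s)\,ds\le
C\frac{m(t)}t\int_0^{t/2}sv(s)\,ds+M(t)\sup_{[t/2,t]}v,$$
by the complete monotonicity of $m$. From \eqref{M} we get $J[g]=O(Km)$, so
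$\theta J[g]=o(mR)$ and $u\le(1+o(1))mR$. It follows that
$h(u)=o(KmR)=o(R/t)$. Also $\theta g=O(\theta K/t)=o(R/t)$. This proves
$tR'/R\to0$.

In particular, $R(s)\le(t/s)^{1/2}R(t)$ for $s_0\le s\le t$, with $s_0$
independent of $\theta$. Hence
$$\frac1t\int_0^{t/2}s\,h(u(s))\,ds=O(\theta/t)+o(R(t))=o(R(t)),\qquad
M(t)\sup_{[t/2,t]}h(u)=o(m(t)R(t)).$$
So $J[h(u)]=o(mR)$ as well. $\square$

\medskip
For $\gamma\ge\beta$ write $b_\theta(t)=b(t,U_\theta(t))$ and
$\sigma=\min\big(\frac{1+\gamma}{1+\beta},\frac1\beta\big)$. The definition
of $b$ reads
\begin{equation}\label{b}
\eta(b_\theta)=\chi/\beta+kU_\theta/b_\theta.
\end{equation}
It shows that $b_\theta\ge w$, $b_\theta\to0$ and
$b(t,z)\asymp w(t)+h^{-1}(k(t)z)$. Also, $b(t,z)$ increases in $z$, while
$b(t,z)/z$ decreases.

\begin{Lm}\label{LIII}
Let $\gamma\ge\beta$. Suppose that either $\theta$ is fixed, or
$\gamma=\beta$ and $\theta n(t)\to\infty$. Then $u_\theta(t)\sim b_\theta(t)$,
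$tk(t)=o(\eta(b_\theta(t)))$, and $b_\theta(tr)/b_\theta(t)\to r^{-\sigma}$
locally uniformly in $r\in(0,1]$. The ratio $kU_\theta/h(b_\theta)$ tends to
$1$ if $\gamma<1/\beta$, and to $0$ if $\gamma>1/\beta$.
\end{Lm}
{\sc Proof.} Write $u=u_\theta$, $U=U_\theta$ and $b=b_\theta(t)$.

\emph{Step 1: $u(t)\le Cb$ for large $t$ and all $\theta$.} We may assume
that $u(t)\ge b$. Let $N=2(2+\gamma)/\beta$, let $\tau$ maximize
$(s-t/2)^Nu(s)$ on $[t/2,t]$, and put $\ell=\tau-t/2$. Then
$$1\ge u(\tau)\ge(t/2\ell)^Nu(t)\ge b\ge w(t).$$
Since $t^Nw(t)\to\infty$, this shows that $\ell\to\infty$. We have
$-u'(\tau)\le Nu(\tau)/\ell$, and $u(\tau-s)\le(1+Cs/\ell)u(\tau)$ for
$s\le\ell/2$. So \eqref{key} with $T=\tau-\ell/2$ gives
$$h(u(\tau))\le C\chi(\ell)u(\tau)+Ck(\ell/2)U(t).$$
By Potter's bounds and \eqref{b},
$\eta(u(\tau))\le C(t/\ell)^{2+\gamma}\eta(b)$. On the other hand,
$\eta(u(\tau))\ge c\,(u(\tau)/b)^{\beta/2}\eta(b)$. Thus
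$u(\tau)\le C(t/\ell)^Nb$, and so $u(t)\le Cb$.

\emph{Step 2: the two terms of \eqref{b}.} Pass to a subsequence along which
$\chi(t)/(\beta\eta(b))\to A$ and $k(t)U(t)/h(b)\to B$. Then $A+B=1$.

If $\gamma<1$, Lemma \ref{Lpower}(b), with its exponent tending to 1, gives
$u(t)/w(t)\to\infty$. By Step 1, $b/w(t)\to\infty$, so $A=0$. If
$1\le\gamma<1/\beta$, then $\theta$ is fixed and $b\ge c_\theta h^{-1}(k(t))$.
A comparison of indices again gives $A=0$.

If $\gamma>\beta$, then $h^{-1}(k)$ is integrable. Step 1 gives
$U'\le Cw+C(1+U)h^{-1}(k)$ for large $t$, so by Gronwall's lemma
\begin{equation}\label{Ubound}
U(t)\le C+C\int_1^tw=O(t^\varepsilon)\quad\mbox{for every }\varepsilon>0.
\end{equation}
For $\gamma>1/\beta$ this implies $kU/h(w)\to0$, so $B=0$. To sum up,
\begin{equation}\label{AB}
A>0\ \Rightarrow\ \gamma\ge1\mbox{ and }\sigma=1/\beta;\qquad
B>0\ \Rightarrow\ \sigma(1+\beta)=1+\gamma.
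\end{equation}

We also have $tk(t)\asymp K(t)=o(\eta(b))$. For $\gamma\ge1$ this follows
from \eqref{chi}, and for $\gamma<1$ from \eqref{chi} and $A=0$. Fix
$\varepsilon>0$. On $[\varepsilon t,t]$ we have
$u\le Cb_\theta\le C_\varepsilon b$, and hence
\begin{equation}\label{slow}
k(t)\big(U(t)-U(\varepsilon t)\big)=O(tk(t)b)=o(h(b)).
\end{equation}
By \eqref{b} and \eqref{slow}, every limit point $X$ of $b_\theta(tr)/b$
solves $X^\beta=Ar^{-\bg}+Br^{-1-\gamma}/X$. By \eqref{AB},
$X=r^{-\sigma}$. In particular, $v_t(r):=r^\sigma u(tr)/b\le C_0+o(1)$
locally uniformly on $(0,1]$, where $C_0$ is the constant of Step 1.

\emph{Step 3: the inequality at a touching point.} Let
$\zeta\in C^2[\varepsilon,1]$. Suppose that $v_t\le c_t\zeta$ on
$[\varepsilon,1]$ with equality at $r_t$, where $c_t\to c_*<\infty$ and
$r_t\to r_*>\varepsilon$. We claim that $X=c_*\zeta(r_*)$ satisfies
\begin{equation}\label{touch}
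X^{1+\beta}-AX+\beta Ac_*r_*\zeta'(r_*)\le B.
\end{equation}
If instead $v_t\ge c_t\zeta$, we claim the reverse inequality.

To prove this, take $\tau=tr_t$ and $T=\varepsilon t$ in \eqref{key}, and
divide by $h(b)$. Put $\Xi(r)=r^{-\sigma}\zeta(r)$. The left side tends to
$(c_*\Xi(r_*))^{1+\beta}$. The term containing $K$ tends to 0 by Step 2.

In the first two terms, replace $u(s)$ by $c_tb\,\Xi(s/t)$. By Taylor's
formula they become
$$-c_tb\,\Xi'(r_t)\,\frac1t\Big(1+\int_0^{\tau-T}sk(s)\,ds\Big)
+O\Big(\frac b{t^2}\int_0^ts^2k(s)\,ds\Big).$$
After division by $h(b)$ this tends to $-\beta Ac_*\Xi'(r_*)$. For
$\gamma\ge1$ this follows from \eqref{chi}. For $\gamma<1$ the expression is
$O(\chi(t)b)$ and $A=0$.

In the second line of \eqref{key}, take $\varepsilon'<\varepsilon$. By
\eqref{slow}, the range $[\varepsilon't,T]$ contributes $o(h(b))$. Since
$g=(c_y+o(1))k$, the rest lies between $(1+o(1))k(\tau)U(\varepsilon't)$ and
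$(1+o(1))k(\tau-\varepsilon't)U(\varepsilon't)$. As $\varepsilon'$ is
arbitrary, the second line divided by $h(b)$ tends to $Br_*^{-1-\gamma}$.
Multiplying the resulting inequality by $r_*^{\sigma(1+\beta)}$ and using
\eqref{AB}, we obtain \eqref{touch}. The reverse case is identical.

\emph{Step 4: $v_t(1)\to1$.} We pass to subsequences as needed. Suppose that
$v_t(1)\to L>1$. Choose $0<\delta<L^\beta-1$, and then $\varepsilon$ with
$C_0\varepsilon^\delta<1$. Take $\zeta(r)=r^{-\delta}$ and
$c_t=\max_{[\varepsilon,1]}v_t/\zeta$. Then $c_*\ge L$, $r_*>\varepsilon$
and $X\ge L$. Now \eqref{touch} gives
$X^\beta\le A+\beta A\delta+B/X\le1+\delta$, a contradiction.

Suppose that $v_t(1)\to L<1$. If $B=0$, then $\gamma\ge1$ and
$b\sim\beta^{-1/\beta}w(t)$. But Lemma \ref{Lscale} and monotonicity in
$\theta$ give $\liminf u(t)/w(t)\ge\sup_\lambda V_\lambda(1)=\beta^{-1/\beta}$,
a contradiction.

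If $B>0$, choose $L'\in(L,1)$, then $0<\delta<B(1-L')$, and then
$\varepsilon$ with $L<L'(1-\varepsilon^\delta)$. Take
$\zeta(r)=1-(\varepsilon/r)^\delta$ and
$c_t=\min_{(\varepsilon,1]}v_t/\zeta$. Then $v_t\ge c_t\zeta$ on
$[\varepsilon/2,1]$, $r_*\ge\varepsilon$, and $0\le X\le c_*\le L'$. Apply
Step 3 on $[\varepsilon/2,1]$. Since $r\zeta'(r)\le\delta$ for
$r\ge\varepsilon$, it gives $B\le X^{1+\beta}-AX+\delta\le BL'+\delta$, a
contradiction. $\square$

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

We first take $x={\bf 0}$. Then $q=u_1$ and
$\E^t(1-\theta)^\mu=1-u_\theta(t)/u_1(t)$.

\medskip\noindent{\bf Parts (i).} By Lemma \ref{LI}, uniformly in $\theta$,
\begin{equation}\label{lnR}
(\ln R_\theta)'=-(1+o(1))\,m\,\eta(mR_\theta)+\theta g/R_\theta,\qquad
0\le\theta g/R_\theta\le g/R_1.
\end{equation}
If $I<\infty$, then $(\ln R_\theta)'\ge-Ch(m)$ for large $t$, and so
$R_\theta(\infty)>0$. Both assertions follow from Lemma \ref{LI}. The limit
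law is proper because $R_\theta(\infty)\le\theta\omega_y\to0$ as
$\theta\to0$.

Let $I=\infty$, so that $\gamma=\beta/(1+\beta)$. Since $h(u_1)$ is
integrable, $R_1(\infty)=0$. As $R_1$ varies slowly, $g/R_1$ is integrable
at infinity and $h(mR_1)\in\RV(-1)$. Hence $R_1'\sim-h(mR_1)$.

Let $Z$ be as in the theorem, and let $L>1$. At large times when
$Z\ge LR_1$, we have $(\ln Z)'\le(L^\beta+o(1))(\ln R_1)'$. At large times
when $Z\le R_1/L$, we have $(\ln Z)'\ge(L^{-\beta}+o(1))(\ln R_1)'$. Since
$\ln R_1$ eventually decreases to $-\infty$, the ratio $Z/R_1$ eventually
enters $[1/L,L]$ and stays there. So $Z\sim R_1$, which proves Theorem
\ref{T2}(i).

Now let $\theta\sim\lambda R_1(t)/\omega_y$. Fix a large $T_0$ and a small
$\delta$, and define $T_1\in(T_0,t)$ by $R_1(T_1)=R_1(t)/\delta$. As
$\theta\to0$, the ratio $R_\theta(T_0)/\theta$ tends to
$\omega_y-\int_{T_0}^\infty g$. By \eqref{lnR}, on $[T_0,t]$ we have
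$$d\ln R_\theta=(1+o(1))\,\frac{\eta(mR_\theta)}{\eta(mR_1)}\,d\ln R_1,$$
up to an error of total variation at most $\int_{T_0}^\infty g/R_1$. The
fraction is at most 1. On $[T_0,T_1]$ it is also at most
$C(\theta\omega_y/R_1)^{\beta/2}$, so its integral over this interval is
$O((\lambda\delta)^{\beta/2})$. Thus $R_\theta(T_1)/R_1(t)$ is as close to
$\lambda$ as we wish, provided $T_0$ and $t$ are large and $\delta$ is small.

On $[T_1,t]$ the ratio $R_\theta/R_1$ is bounded away from 0, so the fraction
equals $(1+o(1))(R_\theta/R_1)^\beta$. Therefore
$R_\theta^{-\beta}-R_1^{-\beta}$ changes by $o(R_1(t)^{-\beta})$ on this
interval. Letting $t\to\infty$, and then $\delta\to0$ and $T_0\to\infty$, we
get $(R_1(t)/R_\theta(t))^\beta\to\lambda^{-\beta}+1$. Taking
$\theta=1-e^{-\lambda Z(t)/\omega_y}$ and applying Lemma \ref{LI} proves
Theorem \ref{T3}(i).

\medskip\noindent{\bf Parts (ii).} Lemma \ref{Lpower}, with
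$\sigma\uparrow\gamma/\beta$ in (b), shows that
$u_\theta(t)\sim\Lambda(\gamma/\beta)^{1/\beta}w(t)$ whenever
$\theta n(t)\to\infty$. The choice $\theta=1$ gives Theorem \ref{T2}(ii).
Lemma \ref{Lscale} with $\theta=1-e^{-\lambda/(\omega_yn(t))}$ gives the
limit in Theorem \ref{T3}(ii). This limit tends to 1 as $\lambda\to0$.
Letting $\lambda=\lambda(t)$ tend to infinity slowly enough, we see that
$V_\lambda(1)\to\Lambda(\gamma/\beta)^{1/\beta}$ as $\lambda\to\infty$. So
the limit law has no mass at $\infty$ or at 0.

\medskip\noindent{\bf Parts (iii).} Write $U=U_1$. Lemma \ref{LIII} gives
$q=U'\sim b(t,U)$, and also the limits of $B(t)$ for $\gamma\ne1/\beta$.
With \eqref{b} and \eqref{Ubound}, these give the two displayed formulas of
Theorem \ref{T2}(iii). Since $c\,b(t,1)\le b(t,U)\le CUb(t,1)$ for $t\ge1$,
the function $U$ is bounded exactly when $b(t,1)$ is integrable at infinity.

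Suppose that $U$ is unbounded, and let $L>1$. By \eqref{b},
$$\limsup\frac{b(t,LU)}{b(t,U)}\le L^{1/(1+\beta)},\qquad
\liminf\frac{b(t,U/L)}{b(t,U)}\ge L^{-1/(1+\beta)}.$$
Recall that $b(t,z)/z$ decreases in $z$. Hence
$(\ln Z)'\le(L^{-\beta/(1+\beta)}+o(1))(\ln U)'$ when $Z\ge LU$, and
$(\ln Z)'\ge(L^{\beta/(1+\beta)}+o(1))(\ln U)'$ when $Z\le U/L$. As in part
(i), it follows that $Z\sim U$. This proves Theorem \ref{T2}(iii).

Now let $B(t)\to B$. By \eqref{b}, $w/q\to(\beta(1-B))^{1/\beta}$. Together
with Lemma \ref{Lscale} this gives (a); note that $B=1$ if $\gamma<1$. The
ratio $X=b_\theta(t)/b_1(t)\le1$ satisfies
\begin{equation}\label{ratio}
\frac{\eta(Xb_1(t))}{\eta(b_1(t))}=1-B(t)+\frac{B(t)}X\,\frac{U_\theta(t)}{U(t)}.
\end{equation}
This gives the limit in (b). If $U(\infty)<\infty$, then
$U_\theta(\infty)\to0$ as $\theta\to0$ by dominated convergence. Since
$F(0+)=(1-B)^{1/\beta}$, the mass is as stated. Neither argument changes if
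$t$ runs along a sequence.

In (c) we must have $\gamma=\beta$. Indeed, if $\gamma>\beta$, then either
$\beta<1$ and $U$ is bounded by \eqref{Ubound}, or $\beta=1$ and $B=0$. By
Lemma \ref{LIII},
$$\frac{tU'}U\sim\frac{tb_1}U=\frac{tk}{B(t)\eta(b_1)}\to0,$$
so $U$ varies slowly. Put $\theta=1/n(T)$. For $s\in[T,t]$, define $Y_t$ by
$$Y_t(v)=U_\theta(s)/U(t),\qquad v=U(s)/U(t).$$
Then $Y_t'(v)=u_\theta(s)/u_1(s)\in(0,1]$. By \eqref{triv} and \eqref{M},
$$U_\theta(T)\le C\theta M(T)\le CTw(T)\le CTb_1(T)=o(U(T)).$$
So along subsequences $Y_t$ converges to a Lipschitz function $Y$ on $[z,1]$
with $Y(z)=0$.

Fix $z'>z$. For $v\ge z'$, slow variation gives $s/T\to\infty$, and hence
$\theta n(s)\to\infty$. By Lemma \ref{LIII},
$Y_t'(v)\sim b_\theta(s)/b_1(s)$ uniformly in $v\in[z',1]$. Potter's bound in
\eqref{ratio} then gives $Y_t'\ge cY_t^{1/(1+\beta/2)}$, with $c$ independent
of $z'$. The exponent is less than 1 and $Y_t>0$, so $Y>0$ on $(z,1]$. Now
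\eqref{ratio} yields $Y'(v)=F(Y(v)/v)$ and
$u_\theta(t)/u_1(t)=Y_t'(1)\to F(Y(1))$.

Take $F=F(Y/v)$ as the unknown. Then $BY/v=F^{1+\beta}-(1-B)F$, and $F<1$
because $Y\le v-z$. The equation becomes
$$\frac{dv}v=\frac{(1+\beta)F^\beta-(1-B)}{F(1-F^\beta)}\,dF,\qquad
F=(1-B)^{1/\beta}\ \mbox{ at }v=z.$$
Integrating up to $v=1$ gives $F(Y(1))=Q$, both for $B=1$ and for $\beta=1$.
Thus
$$\E^t\big(1-(1-1/n(T))^\mu\big)\to Q=Q(z).$$
Let $T_1$ and $T_2$ correspond to $z_1<z<z_2$. Slow variation of $U$ gives
$n(T_1)=o(n(T))$ and $n(T)=o(n(T_2))$. So every limit point of
$\P^t(\mu>n(T))$ lies between $Q(z_2)$ and $Q(z_1)$. Continuity of $Q$
proves (c).

\medskip\noindent{\bf Arbitrary starting point.} It suffices to show that
$u^x_\theta(t)\sim\pi_xu_\theta(t)$ for $\theta=1$ and for each
$\theta=\theta(t)$ used in the final limits above. In all these cases,
Lemmas \ref{Lscale}--\ref{LIII} show that $u_\theta(tr)/u_\theta(t)$
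converges uniformly on $[\frac12,1]$ to a continuous function. Moreover,
$k(t)\int_0^tu_\theta=o(u_\theta(t))$, because the left side is
\begin{itemize}
\item at most $kR_\theta/K=O(KmR_\theta)$ in parts (i);
\item $O(tk(t)w(t))$ in parts (ii) and in the setting of Lemma \ref{Lscale};
\item at most $h(b_\theta(t))$ in the setting of Lemma \ref{LIII}.
\end{itemize}
Finally, $\theta p^0(t;x,y)\le Ck(t)\int_0^tu_\theta$ by Lemma \ref{Lk} and
\eqref{triv}. So \eqref{start} and rule (C) give the claim. $\square$

\medskip\noindent{\sc Proof of Corollary \ref{C1}.} Here $p\sim Ct^{-d/2}$.
So $\gamma=\frac12$ for $d=1,3$, $\gamma=0$ for $d=2$, and $\gamma=d/2-1$ for
$d\ge4$. Only the two cases with $\gamma=\beta$ require a computation.

If $\gamma=\beta=\frac12$, then $B=1$ and $U'\sim Ct^{-1}U^{2/3}$. Hence
$U\sim C\ln^3t$ and $q\sim Ct^{-1}\ln^2t$. Also $n(t)\sim Ct^{1/2}$, and we
apply Theorem \ref{T3}(iii)(c) with $T=t^v$ and $z=v^3$.

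In (b), $h(z)\sim cz^2$, $k\sim k_0t^{-2}$ and $\chi\sim k_0t^{-1}\ln t$ for
some $k_0>0$. The function $Z=\frac{3k_0}{4c}\ln^2t$ satisfies
$Z'\sim b(t,Z)$, and this gives $B=\frac13$. Since $n(t)=t^{1+o(1)}$, we
apply Theorem \ref{T3}(iii)(c) with $T=t^v$, $z=v^2$ and $H=1-Q$. In both
cases the limit is continuous in $v$, so the slowly varying factor in $n$ has
no effect. $\square$

\end{document}
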